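\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}

\title{Triple arrays from non-abelian difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nilson and Cameron attached a double array to every difference set $D$, and proved that in an abelian group it is a triple array exactly when $-1$ is a multiplier. We extend their theorem to all finite groups: the array is a triple array if and only if inversion preserves the numbers $|D\cap Da\cap Db|$. From this we derive restrictions on the parameters that hold in every group. We answer their question whether a non-abelian group can give a triple array by constructing an infinite family, beginning at order $64$. Finally, we show that the multiplier characterisation is false for non-abelian groups: there are infinitely many difference sets which give triple arrays although $D^{(-1)}$ is not even a two-sided translate of $D$.
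\end{abstract}
\maketitle

\section{Introduction}

The row-column designs now called triple arrays were studied by Agrawal~\cite{Agrawal}, who proposed a way of building them from symmetric designs.

\begin{df}
Consider an $r\times c$ array in which no row or column has a repeated symbol and all symbols occur equally often. It is a \emph{double array} if two distinct rows always share $\lambda_{rr}$ symbols and two distinct columns always share $\lambda_{cc}$ symbols. It is a \emph{triple array} if, in addition, a row and a column always share $\lambda_{rc}$ symbols.
\end{df}

A triple array on $r+c-1$ symbols yields a symmetric design on $r+c$ points~\cite{MPWY}, and Agrawal's conjecture asserts the converse for designs of order greater than $2$; see~\cite{GO} for a recent account. Infinite families have been obtained from Paley matrices~\cite{PWY}, from ovals in projective planes of odd order~\cite{BB}, and by Nilson and Cameron~\cite{NC} from difference sets. The last construction is our subject.

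\begin{df}
For a difference set $D$ in a group $G$, the array $A(G,D)$ has a row for each $x\in D$, a column for each $y\in G\setminus D$, and the symbol $x^{-1}y$ in position $(x,y)$.
\end{df}

\begin{thm}[\cite{NC}]\label{NCthm}
If $G$ is abelian, then $A(G,D)$ is a triple array if and only if $-1$ is a multiplier of $D$.
\end{thm}

For a general group, Nilson and Cameron observed that the following \emph{multiplier condition} is sufficient. Here $D^{(-1)}=\{x^{-1}:x\in D\}$.
\begin{itemize}
\item[(M)] $D^{(-1)}$ is a left translate of $D$, and every right translate of $D$ is a left translate of $D$.
\end{itemize}
A computer search showed that (M) never holds in a non-abelian group of order $16$ or $36$, and they asked the following.

\begin{quest}[\cite{NC}]\label{NCquest}
Can $A(G,D)$ be a triple array when $G$ is non-abelian?
\end{quest}

To our knowledge this has remained open. The natural guesses are that the answer is no, or at least that (M) is necessary in every group, as Theorem~\ref{NCthm} says it is in abelian groups. We show that both guesses are wrong, and give the condition that replaces (M).

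Sect.~\ref{prelsect} collects the background. In Sect.~\ref{critsect} we prove that, in any finite group, $A(G,D)$ is a triple array if and only if
$$|D\cap Da\cap Db|=|D\cap Da^{-1}\cap Db^{-1}|\qquad\text{for all }a,b\in G,$$
and recover Theorem~\ref{NCthm}. In Sect.~\ref{parsect} we deduce that the order $n$ of $D$ must be a square, that $\sqrt n$ divides $|G|$, and that $n$ and $|G|$ have the same odd prime divisors. In Sect.~\ref{existsect} we answer Question~\ref{NCquest} with an infinite family of triple arrays, none isomorphic to an array from an abelian difference set. In Sect.~\ref{nomultsect} we construct triple arrays $A(G,D)$ for which both halves of (M) fail. All our examples have parameters that also occur in~\cite{NC}, so they give no new case of Agrawal's conjecture.

\section{Preliminaries}\label{prelsect}

Throughout, $G$ is a group of order $v$ and $D$ is a $(v,k,\lambda)$-difference set in $G$ of order $n=k-\lambda>1$. Subsets of $G$ are identified with their sums in the group ring $\R G$. For $B=\sum B_xx$ we put $B^{(-1)}=\sum B_xx^{-1}$, and we regard $G$ as an orthonormal basis of $\R G$. We use the standard identities (cf.~\cite{BJL})
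$$DD^{(-1)}=D^{(-1)}D=n+\lambda G,\qquad k^2=n+\lambda v,\qquad k(v-k)=n(v-1).$$
Two distinct left translates of $D$ meet in $\lambda$ points, and so do two distinct right translates. The complement $\overline D$ is a difference set of the same order.

\begin{prop}[\cite{NC}]
$A(G,D)$ is a $k\times(v-k)$ double array on $v-1$ symbols, each of which occurs $n$ times.
\end{prop}

We call $D$ \emph{reversible} if $D=D^{(-1)}$, and a \emph{Hadamard difference set} with parameter $u$ if $(v,k,\lambda)=(4u^2,2u^2-u,u^2-u)$. A positive integer $u$ will be called \emph{admissible} if its square-free part divides $6$.

\begin{thm}[cf.~\cite{BJL,NC}]\label{abelianthm}
For each admissible $u$, some abelian group of order $4u^2$ contains a reversible Hadamard difference set.
\end{thm}

For $u=1$ this refers to the trivial set $\{1\}$ in $\mathbb Z_2^2$, which we use only as a factor in products.

Vector spaces in Sects.~\ref{existsect} and~\ref{nomultsect} are finite and over $\F$. A \emph{quadratic form} is a function $p(x)=C(x,x)$ with $C$ bilinear. Its \emph{polar form} $\partial p(x,y)=p(x+y)+p(x)+p(y)$ is alternating, and every alternating form arises in this way. The quadratic forms with $\partial p=0$ are the linear forms. We write $S^\perp$ for the space of linear forms vanishing on $S$.

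\section{Triple arrays from arbitrary difference sets}\label{critsect}

We first rescale $D$ to a unit of the group ring. Let $m$ be either square root of $n$, and put
$$\gamma=\frac{k-m}{v},\qquad U=\frac{D-\gamma G}{m}.$$
The coefficients $U_x$ have sum $1$. Since $2\gamma k-\gamma^2v=(k^2-n)/v=\lambda$, we have $UU^{(-1)}=1$. Define linear maps $T$ and $M$ on $\R G$ by
$$T(B)=UB^{(-1)}U,\qquad M(x)=U_x\,x\quad(x\in G).$$
Then $T$ is orthogonal and $T^2=1$, so its matrix $(T_{xy})$ is symmetric. Its row sums are $1$. From $T(x)=(Dx^{-1}D-\lambda G)/n$ we obtain
\begin{equation}\label{Tentries}
T_{xy}=\frac{|D\cap xD^{(-1)}y|-\lambda}{n}.
\end{equation}
As the rows of $T$ are unit vectors, it follows that
\begin{equation}\label{Tone}
T(x)=y\quad\Longleftrightarrow\quad xD^{(-1)}y=D.
\end{equation}

\begin{lma}\label{Tlma}
\begin{enumerate}
\item[(a)] $A(G,D)$ is a triple array if and only if $T_{xy}=0$ for all $x\in D$ and $y\in\overline D$, that is, if and only if $TM=MT$.
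\item[(b)] $D$ satisfies {\rm(M)} if and only if $T$ is a permutation matrix.
\end{enumerate}
\end{lma}
\begin{proof}
(a) Row $x$ contains the symbols $x^{-1}\overline D$ and column $y$ contains $D^{(-1)}y$. By~\eqref{Tentries} they share $n(1-T_{xy})$ symbols. Each of the $v-k$ symbols of a row lies in $n$ of the $v-k$ columns, so the average of this number over $y\in\overline D$ is $n$. It is therefore constant exactly when all these $T_{xy}$ vanish. The eigenspaces of $M$ are spanned by $D$ and by $\overline D$, and $T$ is symmetric, which gives the second form.

(b) By~\eqref{Tone}, $T$ is a permutation matrix if and only if the $v$ left translates of $D$ are the $v$ right translates of $D^{(-1)}$. This says that $D^{(-1)}$ is a left translate of $D$ and that the left translates are closed under right multiplication, which is (M).
\end{proof}

Put $N(a,b,c)=|Da\cap Db\cap Dc|$. Let $\Delta_j:\R G\to\R[G^j]=(\R G)^{\otimes j}$ be the ring homomorphism with $\Delta_j(x)=x^{\otimes j}$ for $x\in G$, and let
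$$F=\Delta_2(U)^{(-1)}(U\otimes U)\in\R[G\times G].$$
The coefficient of $(a,b)$ in $F$ is
$$t(a,b)=\sum_xU_xU_{xa}U_{xb}.$$
This function is known in signal processing as the triple correlation of $U$; see~\cite{Kakarala}.

\begin{thm}\label{mainthm}
Let $D$ be a difference set in any finite group $G$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A(G,D)$ is a triple array;
\item[(ii)] $N(a,b,1)=N(a^{-1},b^{-1},1)$ for all $a,b\in G$;
\item[(iii)] $F^2=1$.
\end{enumerate}
Moreover, $D$ satisfies {\rm(M)} if and only if $N(a,b,c)=N(a^{-1},b^{-1},c^{-1})$ for all $a,b,c\in G$.
\end{thm}
\begin{proof}
For $B\in\R G$ put $F_j(B)=\Delta_j(B)^{(-1)}U^{\otimes j}$. Its coefficient at $(a_1,\dots,a_j)$ is $\sum_xB_xU_{xa_1}\cdots U_{xa_j}$. We have
$$T^{\otimes j}\bigl(\Delta_j(B)\bigr)=U^{\otimes j}F_j(B),\qquad \Delta_j(B)=U^{\otimes j}F_j(B)^{(-1)}.$$
Hence
\begin{equation}\label{fix}
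T^{\otimes j}\text{ fixes }\Delta_j(B)\quad\Longleftrightarrow\quad F_j(B)=F_j(B)^{(-1)}.
\end{equation}
Expanding the definition of $U$ also gives
\begin{equation}\label{triple}
m^3\sum_xU_{xa}U_{xb}U_{xc}=N(a^{-1},b^{-1},c^{-1})+\varepsilon(a,b,c),
\end{equation}
where $\varepsilon$ depends only on which of $a,b,c$ are equal. So $\varepsilon$ is unchanged when all three are inverted.

Take $j=2$ and $B=U$, so that $F_j(B)=F$. The left side of~\eqref{fix} says that $TMT=M$, which is (i) by Lemma~\ref{Tlma}. The right side is (ii) by~\eqref{triple}, and it is also (iii) because $FF^{(-1)}=1$.

Now take $j=3$ and $B=G$. By~\eqref{triple}, the right side of~\eqref{fix} says that $N$ is invariant under inverting all three arguments. The left side says that $\sum_xT(x)^{\otimes3}=\sum_xx^{\otimes3}$, which certainly holds for a permutation matrix. Conversely, it implies $\sum_xT_{xy}^3=1=\sum_xT_{xy}^2$ for each $y$, so every column of $T$ has an entry $1$ and $T$ is a permutation matrix. Lemma~\ref{Tlma} completes the proof.
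\end{proof}

If $G$ is abelian, then $N(a,b,c)=N(ac^{-1},bc^{-1},1)$ and $N(a^{-1},b^{-1},c^{-1})=N((ac^{-1})^{-1},(bc^{-1})^{-1},1)$. Thus (ii) is equivalent to (M), and we have Theorem~\ref{NCthm}. For general $G$, the multiplier $-1$ is still present in every abelian quotient.

\begin{kor}
If $A(G,D)$ is a triple array, then the image $\widetilde D$ of $D$ in $\mathbb Z[G/G']$ satisfies $\widetilde D=g\widetilde D^{(-1)}$ for some $g\in G/G'$.
\end{kor}
\begin{proof}
Let $\xi,\eta$ be linear characters of $G$. Applying $\xi\otimes\eta$ to $F^2=1$ gives $(\xi\eta)(U)^2=\xi(U)^2\eta(U)^2$. By duality there is $g\in G/G'$ with $\xi(U)^2=\xi(g)$ for all $\xi$. So $\widetilde U^2=g$, that is, $\widetilde U=g\widetilde U^{(-1)}$, and the same relation follows for $\widetilde D$.
\end{proof}

\section{Parameters}\label{parsect}

For abelian difference sets with multiplier $-1$, it is classical that $n$ is a square with the same odd prime divisors as $v$ (cf.~\cite{BJL}). These restrictions persist in all groups, with no multiplier assumed.

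\begin{thm}\label{parthm}
If $A(G,D)$ is a triple array, then $n$ is a square, $\sqrt n$ divides each of $v$, $k$ and $\lambda$, and $v$ and $n$ have the same odd prime divisors.
\end{thm}
\begin{proof}
The coefficients of $U$ take the two values $\alpha=(1-\gamma)/m$ and $\beta=-\gamma/m$. Neither is zero, for otherwise $U$ would be a scalar multiple of $D$ or $\overline D$, and $UU^{(-1)}=1$ would force that set to have one element. Since $U_x^2=(\alpha+\beta)U_x-\alpha\beta$,
\begin{equation}\label{ta1}
t(1,1)=\alpha+\beta-\alpha\beta,\qquad t(a,1)=-\alpha\beta\quad(a\ne1).
\end{equation}

Let $\chi$ be a non-trivial irreducible character of $G$. Represent $G\times G$ on the tensor product of a module affording $\chi$ and the regular module. By~\eqref{ta1}, the trace of $F$ is
$$v\sum_at(a,1)\chi(a)=v(\alpha+\beta)\chi(1)=\Bigl(\frac{v-2k}{m}+2\Bigr)\chi(1).$$
It is an integer because $F^2=1$. The degrees of the non-trivial irreducible characters have no common prime factor, since each divides $v$ and their squares sum to $v-1$. So $(v-2k)/m$ is an integer. Also $v\ne2k$, as otherwise $k^2=n(2k-1)$ and $k=1$. Therefore $m$ is rational, and hence an integer. From $v^2=(v-2k)^2+4n(v-1)$ we get $m\mid v$. The rational numbers $k/m$ and $(v-k)/m$ have integral sum and product, so they are integers. Thus $m$ divides $k$ and $\lambda=k-m^2$.

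It remains to exclude an odd prime $p$ dividing $v$ but not $n$. Choose the sign of $m$ so that $p\nmid k+m$, and let $R$ be the localisation of $\mathbb Z$ at $p$. Then $\gamma=\lambda/(k+m)\in R$, so $e=(1+F)/2$ is an idempotent of $R[G\times G]$. Let $g\in G$ have order $p$. The right module $eR[G\times G]$ is projective over the local ring $R\langle(g,1)\rangle$, hence free over it, so $(g,1)$ has trace $0$ on this module. That trace is also the trace of $w\mapsto ew(g,1)$ on $R[G\times G]$, which by~\eqref{ta1} equals
$$\sum_{(h,h')\in G\times G}\tfrac12\,t(hg^{-1}h^{-1},1)=-\tfrac12v^2\alpha\beta\ne0.$$
This is a contradiction.
\end{proof}

In particular, no difference set with $\gcd(v,n)=1$ gives a triple array in any group. This covers all difference sets with Singer or Paley parameters. Small orders are also restricted.

\begin{kor}\label{smallkor}
Suppose that $A(G,D)$ is a triple array and $v<64$. Then $v=16$ or $v=36$, and if $v=16$ then {\rm(M)} holds.
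\end{kor}
\begin{proof}
Take $m>0$. The integers $i=k/m-m$ and $j=(v-k)/m-m$ are positive, with $ij=m^2-1$ and $v=m(2m+i+j)$. Hence $i+j\ge2m$ and $v\ge4m^2$, so $m\le3$. This leaves $v=16$ for $m=2$, and $v=36$ or $45$ for $m=3$. Theorem~\ref{parthm} excludes $45$.

Let $v=16$. Replacing $(D,m)$ by $(\overline D,-m)$ does not change $U$, so we may assume $k=6$ and $\lambda=2$. For $x\in D$, Lemma~\ref{Tlma} and the identity $x^{-1}U=U^{(-1)}T(x)$ give
$$x^{-1}D=\sum_{y\in D}T_{xy}\,D^{(-1)}y.$$
Any two of the six sets $D^{(-1)}y$ have a common point that lies in none of the other four. So any two of the six numbers $T_{xy}$ have sum $0$ or $1$. Hence all six are integers or all are halves of odd integers, and since their squares sum to $1$ they are integers. Thus $T(x)\in G$ for $x\in D$. Every element of $G$ has the form $xy^{-1}z$ with $x,y,z\in D$, and $T(xy^{-1}z)=T(z)T(y)^{-1}T(x)$. So $T$ permutes $G$.
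\end{proof}

\section{Existence}\label{existsect}

We use difference sets of the type introduced by McFarland~\cite{McF} and extended to non-abelian groups by Dillon~\cite{Dillon}.

\begin{constr}\label{constr}
Let $V$ and $W$ be spaces of dimension $d\ge2$, let $\chi\mapsto Q_\chi$ be a linear map from $W$ to the quadratic forms on $V$, and let $\rho:W\to V$ be any bijection. Put $Z=W^*$, and choose a bilinear map $C:V\times V\to Z$ with $\chi(C(b,b))=Q_\chi(b)$ for all $\chi$ and $b$. Let $G=V\times Z$ with multiplication
$$(b,z)(b',z')=(b+b',\,z+z'+C(b,b')),$$
and let $D=\{(\rho(\chi),z):\chi\in W,\ z\in Z,\ \chi(z)=1\}$. For $b\in V$ define
$$f_b:W\to\F,\qquad f_b(\chi)=Q_\chi(\rho(\chi)+b).$$
\end{constr}

\begin{lma}\label{constrlma}
In Construction~\ref{constr}, $D$ is a Hadamard difference set with $u=2^{d-1}$. Moreover:
\begin{enumerate}
\item[(a)] $A(G,D)$ is a triple array if and only if $f_{\rho(\omega)}(\chi+\omega)=f_{\rho(\omega)}(\chi)$ for all $\chi,\omega\in W$;
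\item[(b)] for $x=(b,z)$, we have $T(x)\in G$ if and only if $f_b$ is linear;
\item[(c)] for $x=(b,z)$, the set $Dx$ is a left translate of $D$ if and only if $f_b+f_0$ is linear.
\end{enumerate}
\end{lma}
\begin{proof}
Identify $Z$ with the central subgroup $\{0\}\times Z$. The elements $e_\chi=2^{-d}\sum_z(-1)^{\chi(z)}(0,z)$ are orthogonal central idempotents with sum $1$. With $g_\chi=(\rho(\chi),0)$ we have
$$2^{-d}(G-2D)=\sum_\chi e_\chi g_\chi.$$
The product of this element with its image under $B\mapsto B^{(-1)}$ is $1$, and $|D|=2u^2-u$. So $D$ is a Hadamard difference set, and the displayed element is $U$ for the choice $m=-u$.

The square of $(b,z)$ is $(0,C(b,b))$. Hence, for $x=(b,z)$,
$$T(x)=\sum_\chi e_\chi(g_\chi x^{-1})^2x=h_bx,\qquad\text{where }h_b=\sum_\chi(-1)^{f_b(\chi)}e_\chi\in\R Z.$$
Let $b=\rho(\omega)$. Two elements of $\{b\}\times Z$ are separated by $D$ exactly when their quotient lies outside $\ker\omega$. So, by Lemma~\ref{Tlma}, we have a triple array if and only if $h_{\rho(\omega)}$ is supported on $\ker\omega$ for every $\omega$. Multiplying the coefficient of each $z$ by $(-1)^{\omega(z)}$ sends $e_\chi$ to $e_{\chi+\omega}$, and (a) follows.

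An element $\sum_\chi(-1)^{f(\chi)}e_\chi$ lies in $Z$ if and only if $f$ is linear, which gives (b). Finally, $Dx$ is a left translate of $D$ if and only if $UxU^{-1}\in G$, and $UxU^{-1}=T(x^{-1})T(1)^{-1}=h_bh_0x^{-1}$. This gives (c).
\end{proof}

Difference sets that are unions of conjugacy classes were found in non-abelian $2$-groups by Gow and Quinlan~\cite{GQ}. The next example has this property and is also reversible.

\begin{prop}\label{prop64}
Let $G=\F^3\times\F^3$ with multiplication
$$(b,z)(b',z')=\bigl(b+b',\ z+z'+(b_2b_3',\,b_3b_1',\,b_1b_2')\bigr),$$
and write $\mathbf1=(1,1,1)$. Then $G$ is non-abelian, and
$$D=\{(b,z):b\ne\mathbf1,\ b\cdot z=1\}\cup\{(0,z):\mathbf1\cdot z=1\}$$
is a $(64,28,12)$-difference set satisfying {\rm(M)}. So $A(G,D)$ is a $28\times36$ triple array.
\end{prop}
\begin{proof}
This is Construction~\ref{constr} with $V=W=\F^3$,
$$Q_\chi(b)=\chi_1b_2b_3+\chi_2b_3b_1+\chi_3b_1b_2,$$
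and $\rho$ the transposition of $0$ and $\mathbf1$. We have $\partial Q_\chi(a,b)=\det(\chi,a,b)$, so $G$ is non-abelian. For $\chi\ne0$ the vector $\rho(\chi)$ is $0$ or $\chi$, so $\partial Q_\chi(\rho(\chi),b)=0$. Also $Q_\chi(\chi)=\chi_1\chi_2\chi_3$ vanishes except at $\chi=\mathbf1$, where $\rho(\chi)=0$. Hence $f_b(\chi)=Q_\chi(b)$ for all $\chi$ and $b$, and this is linear in $\chi$. Apply Lemmas~\ref{constrlma}(b) and~\ref{Tlma}(b).
\end{proof}

By Corollary~\ref{smallkor} and the search in~\cite{NC}, no smaller non-abelian group has a difference set satisfying (M), and the only smaller order at which a non-abelian group could give a triple array is $36$.

To obtain further examples we use the product of Menon~\cite{Menon}.

\begin{lma}\label{prodlma}
Let $D_1\subset G_1$ be a Hadamard difference set with parameter $u_1$, and let $u_2$ be admissible. There are an abelian group $G_2$ and a Hadamard difference set $D\subset G=G_1\times G_2$ with parameter $2u_1u_2$ which inherits each of the following properties from $D_1$: giving a triple array; satisfying {\rm(M)}; having no $x$ with $T(x)\in G$; having a right translate that is not a left translate.
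\end{lma}
\begin{proof}
Take $D_2\subset G_2$ from Theorem~\ref{abelianthm}, with parameter $u_2$, and put $U_i=(G_i-2D_i)/(2u_i)$. Then $U=U_1\otimes U_2$ has the form $(G-2D)/(4u_1u_2)$, satisfies $UU^{(-1)}=1$ and has coefficient sum $1$. So $D$ is a Hadamard difference set, with $T=T_1\otimes T_2$ and $M=M_1\otimes M_2$. Since $D_2$ is abelian and reversible, $T_2$ is the permutation $x\mapsto x^{-1}$ and commutes with $M_2$. This proves the first three assertions. The last follows from $U(x,1)U^{-1}=U_1xU_1^{-1}\otimes1$.
\end{proof}

\begin{thm}\label{existthm}
Let $u$ be admissible, with $u=4$ or $8\mid u$. Then some non-abelian group $G$ of order $4u^2$ contains a difference set $D$ for which $A(G,D)$ is a $(2u^2-u)\times(2u^2+u)$ triple array.
\end{thm}
\begin{proof}
Combine Proposition~\ref{prop64} with Lemma~\ref{prodlma}, taking $u_2=u/8$ when $u\ne4$.
\end{proof}

These are not abelian examples in disguise.

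\begin{prop}
If $D$ is a Hadamard difference set in a non-abelian group $G$, then $A(G,D)$ cannot be obtained from the array of an abelian difference set by permuting rows, columns and symbols.
\end{prop}
\begin{proof}
An array $A$ from an abelian group satisfies the Thomsen condition: if $A(x_1,y_2)=A(x_2,y_1)$ and $A(x_1,y_3)=A(x_3,y_1)$, then $A(x_2,y_3)=A(x_3,y_2)$. We show that $A(G,D)$ does not.

Fix $x_1\in D$. The set $x_1D^{(-1)}$ generates $G$, so there are $x_2,x_3\in D$ such that $g=x_1x_2^{-1}$ and $h=x_1x_3^{-1}$ do not commute. Since
$$|\overline D\cap g^{-1}\overline D|=u^2+u>u^2=|\overline D\setminus h^{-1}\overline D|,$$
there is $y_1\in\overline D$ with $y_2=gy_1$ and $y_3=hy_1$ both in $\overline D$. The two hypotheses hold, but $A(x_2,y_3)=x_1^{-1}ghy_1$ differs from $A(x_3,y_2)=x_1^{-1}hgy_1$.
\end{proof}

\section{Triple arrays without a multiplier}\label{nomultsect}

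We now show that (M) is not necessary. By Lemma~\ref{constrlma}, we need an instance of Construction~\ref{constr} in which each $f_{\rho(\omega)}$ has period $\omega$ but no $f_b$ is linear. We first find a family of quadratic forms with essentially this behaviour, and then enlarge the spaces until the family arises from some $Q$ and $\rho$. Both steps use the following fact.

\begin{lma}\label{matchlma}
Let $\alpha:A\to L$ and $\beta:B\to L$ be linear surjections with $\dim A=\dim B$, and let $\nu\in L$. There is an affine bijection $\theta:A\to B$ with $\beta(\theta(a))=\alpha(a)+\nu$ for all $a\in A$.
\end{lma}
\begin{proof}
Split $A\cong L\oplus\ker\alpha$ and $B\cong L\oplus\ker\beta$. Translate by $\nu$ on the first summand and use any isomorphism on the second.
\end{proof}

A permutation $\pi$ of a space $X=Y\oplus S$ will be called \emph{fibred} if $\pi(y,s)=(y,\pi_y(s))$, where each $\pi_y$ is an affine permutation of $S$ and $\pi_0$ is the identity.

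\begin{lma}\label{corelma}
There are a space $X=Y\oplus S$, a fibred permutation $\pi$, a quadratic form $q$ on $X$, and a linear map $w\mapsto\phi_w$ from $X$ to the quadratic forms on $X$, such that:
\begin{enumerate}
\item[(a)] $\phi_{\pi(x)}(x)=0$ for all $x\in X$;
\item[(b)] $\phi_w(x)=0$ for all $w,x\in S$;
\item[(c)] $\partial(q+\phi_{\pi(x)})(x,\cdot)=0$ for all $x\in X$;
\item[(d)] none of the forms $q+\phi_w$ is linear, and some $\phi_w$ is not linear.
\end{enumerate}
\end{lma}
\begin{proof}
Let $Y=\F^4$, with basis $e_1,\dots,e_4$. For an alternating form $\sigma$ on $Y$ put $\Lambda(\sigma)=\sigma(e_1,e_2)+\sigma(e_3,e_4)$, and let $K=\ker\Lambda$. We claim that
\begin{equation}\label{full}
\{\sigma(y,\cdot):\sigma\in K\}=y^\perp\qquad\text{for all }y\ne0.
\end{equation}
This is clear if $K$ is replaced by the space of all alternating forms. So it suffices to find $\sigma_0$ with $\sigma_0(y,\cdot)=0$ and $\Lambda(\sigma_0)=1$. Now $(\ell_1,\ell_2)\mapsto\Lambda(\partial(\ell_1\ell_2))$ is a non-degenerate alternating form on $Y^*$, so it does not vanish on the $3$-dimensional subspace $y^\perp$. We take $\sigma_0=\partial(\ell_1\ell_2)$ for suitable $\ell_1,\ell_2\in y^\perp$.

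Let $S=K\oplus Y^*$. The quadratic forms on $Y$ with polar form in $K$ make up a space of the same dimension $9$ as $S$. Fix a linear isomorphism $s\mapsto p_s$ from $S$ onto this space. For $x=(y,(\sigma,\mu))$ and $w=(\tilde y,s)$ in $X$, define
$$q(x)=y_1y_2,\qquad \phi_w(x)=p_s(y)+\sigma(y,\tilde y)+\mu(\tilde y).$$
Then (b) is clear. The restriction of $\phi_w$ to $Y$ is $p_s$, which is not always linear. The restriction of $q+\phi_w$ to $Y$ has a polar form with $\Lambda=1$. This proves (d).

Let $y\ne0$. By~\eqref{full}, the linear maps
$$(\sigma,\mu)\mapsto(\sigma(y,\cdot),\mu(y))\qquad\text{and}\qquad s\mapsto(\partial p_s(y,\cdot),p_s(y))$$
both take $S$ onto $y^\perp\oplus\F$. Lemma~\ref{matchlma} gives an affine permutation $\pi_y$ of $S$ such that $s=\pi_y(\sigma,\mu)$ satisfies
$$\partial p_s(y,\cdot)=\sigma(y,\cdot)+\partial q(y,\cdot),\qquad p_s(y)=\mu(y),$$
where $q$ is regarded as a form on $Y$. These equations also hold for $y=0$, with $\pi_0$ the identity. The second gives (a). The value of $\partial(q+\phi_{\pi(x)})$ at $x$ and $(y',(\sigma',\mu'))$ is
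$$\partial q(y,y')+\partial p_s(y,y')+\sigma(y',y)+\sigma'(y,y),$$
which vanishes by the first. This gives (c).
\end{proof}

The next lemma says that, after adding coordinates, a fibred permutation is almost determined by bilinear equations.

\begin{lma}\label{eqlma}
Let $\pi$ be a fibred permutation of $X=Y\oplus S$. There are a space $\hat X$ with a linear surjection $x\mapsto\bar x$ onto $X$, a permutation $\hat\pi$ of $\hat X$, and a space $\mathcal E$ of bilinear forms on $\hat X$, with the following properties. Write $\hat S$ for the preimage of $S$, and $L_x=\{E(x,\cdot):E\in\mathcal E\}$.
\begin{enumerate}
\item[(a)] $\overline{\hat\pi(x)}=\pi(\bar x)$ for all $x$, and $\hat\pi$ fixes $\hat S$ pointwise.
\item[(b)] $L_x=\hat\pi(x)^\perp$ for $x\notin\hat S$, and $L_x=\hat S^\perp$ for $0\ne x\in\hat S$.
\end{enumerate}
In particular, $E(x,\hat\pi(x))=0$ for all $E\in\mathcal E$ and $x\in\hat X$.
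\end{lma}
\begin{proof}
Let $\hat X$ consist of the vectors $x=(y,s,(t_z))$, where $(y,s)=\bar x\in X$ and there is a coordinate $t_z\in S\oplus\F$ for each non-zero $z\in Y$. Let $\hat\pi$ replace $s$ by $\pi_y(s)$ and, if $y\ne0$, add the original $(s,1)$ to the coordinate $t_y$. This is a permutation satisfying (a).

Let $R_z:S\oplus\F\to S$ be the linear map with $R_z(s,1)=\pi_z(s)$. For a second vector $w=(\tilde y,\tilde s,(\tilde t_z))$ and $\ell\in Y^*$, put
$$\delta_{\ell,z}=\ell(y)\tilde t_z+\ell(\tilde y)t_z.$$
Consider the following equations, for all $\ell,\ell'\in Y^*$ and all non-zero $z\in Y$:
\begin{align}
\ell(y)\ell'(\tilde y)&=\ell'(y)\ell(\tilde y),\tag{E0}\\
\delta_{\ell,z}&=0\quad\text{whenever }\ell(z)=0,\tag{E1}\\
\textstyle\sum_z\delta_{\ell,z}&=\ell(\tilde y)\,(s,\ell(y)),\tag{E2}\\
\textstyle\sum_zR_z(\delta_{\ell,z})&=\ell(y)\,\tilde s.\tag{E3}
\end{align}
They are bilinear in $(x,w)$. Let $\mathcal E$ be spanned by their scalar components, so that $L_x$ is the annihilator of the space of solutions $w$. For $w=\hat\pi(x)$, the vector $\delta_{\ell,z}$ is $\ell(y)(s,1)$ if $z=y$ and is $0$ otherwise. Hence $\hat\pi(x)$ is always a solution.

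Suppose that $y\ne0$ and $w$ is a solution. By (E0), $\tilde y\in\{0,y\}$. Adding $\hat\pi(x)$ if necessary, we may assume $\tilde y=0$. For $z\ne y$ there is $\ell$ with $\ell(z)=0$ and $\ell(y)=1$, so (E1) gives $\tilde t_z=0$. With $\ell(y)=1$, (E2) now gives $\tilde t_y=0$ and (E3) gives $\tilde s=0$. So the only solutions are $0$ and $\hat\pi(x)$.

Suppose that $y=0$ and $x\ne0$. Every $w\in\hat S$ is a solution. If there were a solution with $\tilde y\ne0$, then (E1) would give $t_z=0$ for $z\ne\tilde y$. With $\ell(\tilde y)=1$, (E2) would give $t_{\tilde y}=(s,0)$ and (E3) would give $R_{\tilde y}(s,0)=0$. The linear part of $\pi_{\tilde y}$ is invertible, so $s=0$ and $x=0$, a contradiction. So the solution space is $\hat S$.
\end{proof}

\begin{thm}\label{nomultthm}
There is an integer $d$ such that, for every admissible $u$ divisible by $2^d$, some group $G$ of order $4u^2$ contains a Hadamard difference set $D$ with the following properties:
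\begin{enumerate}
\item[(a)] $A(G,D)$ is a triple array;
\item[(b)] $D^{(-1)}\ne gDh$ for all $g,h\in G$;
\item[(c)] some right translate of $D$ is not a left translate.
\end{enumerate}
\end{thm}
\begin{proof}
By~\eqref{Tone}, (b) says that no $x$ has $T(x)\in G$. By Lemma~\ref{prodlma}, it is therefore enough to find one instance of Construction~\ref{constr} satisfying (a)--(c), and to let $d$ be its dimension.

Take $X,\pi,q,\phi$ from Lemma~\ref{corelma}, and then $\hat X,\hat\pi,\mathcal E$ from Lemma~\ref{eqlma}. Let $\mathcal Q$ be the space of quadratic forms $p$ on $\hat X$ such that $\partial p$ vanishes on $\hat S\times\hat S$. Put
$$V=\hat X\oplus\mathcal E\oplus\hat X^*\oplus V_0,\qquad W=\hat X\oplus\mathcal Q\oplus W_0,$$
where $V_0$ and $W_0$ are chosen to make the dimensions equal. For $\chi=(x,p,w_0)\in W$ and $b=(w,E,\mu,v_0)\in V$, define
$$Q_\chi(b)=p(w)+E(x,w)+\mu(x).$$
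This is a quadratic form in $b$ and is linear in $\chi$. We write $\bar\chi=\bar x$ and $\bar b=\bar w$, which defines linear surjections of $W$ and $V$ onto $X$.

To define $\rho$, fix $x\ne0$ and put $w=\hat\pi(x)$. The map $(E,\mu,v_0)\mapsto(E(x,\cdot),\mu(x))$ is a linear surjection onto $L_x\oplus\F$. We claim that the same is true of
$$(p,w_0)\mapsto(\partial p(w,\cdot),p(w)).$$
Its values lie in $L_x\oplus\F$ by Lemma~\ref{eqlma}(b). Given $\eta\in L_x$, choose a linear form $\ell$ with $\ell(w)=1$, taking $\ell\in\hat S^\perp$ if $w\notin\hat S$. One of $\ell$ and $\eta$ vanishes on $\hat S$, so $\ell\eta\in\mathcal Q$. Since $\eta(w)=0$, we have $\partial(\ell\eta)(w,\cdot)=\eta$. Adding $\ell$ to $p$ changes $p(w)$ and leaves $\partial p$ unchanged. This proves the claim.

By Lemma~\ref{corelma}(a) and (b), the linear form $\nu_x:w'\mapsto\phi_{\overline{w'}}(\bar x)$ lies in $L_x$. So Lemma~\ref{matchlma} gives a bijection $(p,w_0)\mapsto(E,\mu,v_0)$ such that
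\begin{equation}\label{match}
\partial p(w,\cdot)+E(x,\cdot)=\nu_x,\qquad p(w)+\mu(x)=q(\bar x).
\end{equation}
For $x=0$ we have $w=0$, and any bijection satisfies~\eqref{match}. Setting
$$\rho(x,p,w_0)=(\hat\pi(x),E,\mu,v_0)$$
defines a bijection $W\to V$ with $\overline{\rho(\chi)}=\pi(\bar\chi)$.

Every form in $\mathcal E$ vanishes at $(x,w)$. Hence~\eqref{match} gives $Q_\chi(\rho(\chi))=q(\bar\chi)$ and, for any $b=(w',E',\mu',v_0')$,
$$\partial Q_\chi(\rho(\chi),b)=\partial p(w,w')+E(x,w')+E'(x,w)=\phi_{\bar b}(\bar\chi).$$
Therefore
\begin{equation}\label{fb}
f_b(\chi)=(q+\phi_{\bar b})(\bar\chi)+Q_\chi(b),
\end{equation}
and the last term is linear in $\chi$. In particular, $f_b$ is a quadratic form on $W$.

Let $\omega\in W$ and $b=\rho(\omega)$. Then $\bar b=\pi(\bar\omega)$, so $\partial f_b(\omega,\cdot)=0$ by~\eqref{fb} and Lemma~\ref{corelma}(c). Also $f_b(\omega)=Q_\omega(0)=0$. Thus $f_b$ has period $\omega$, and Lemma~\ref{constrlma}(a) gives (a). By~\eqref{fb} and Lemma~\ref{corelma}(d), no $f_b$ is linear, and some $f_b+f_0$ is not linear. Lemma~\ref{constrlma}(b) and (c) now give (b) and (c).
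\end{proof}

So Theorem~\ref{NCthm} cannot be extended to all groups by using (M), or either half of it, as a necessary condition. We have made no attempt to minimise $d$, which is large in the proof above.

Two points about the parameters remain open. For abelian groups $v$ must be even (cf.~\cite{BJL}), but Theorem~\ref{parthm} gives this in general only when $n$ is even. And all our examples have admissible $u$.

\begin{quest}
Can $A(G,D)$ be a triple array when $|G|$ is odd? More generally, can a non-abelian group give a triple array $A(G,D)$ whose parameters are not obtained from any abelian group?
\end{quest}

\end{document}
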